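# Optimal fermionic charging of quantum batteries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast fermions with a bounded energy per mode can charge a battery of $N$ spins. We solve the interacting Sachdev-Ye-Kitaev battery at large $N$, obtaining its $N^{3/2}$ power law, the prefactor, the charge statistics and the block ergotropy. We prove that no such charger has a larger exponent, and we find an asymptotically optimal one among those with two-body interactions. With interactions of higher order, any fixed fraction of the capacity can be stored at the same $N^{3/2}$ scaling.

**Keywords:** Quantum batteries, Sachdev-Ye-Kitaev model, Quantum speed limits

## 1 Introduction

Quantum batteries (QBs) offer a simple setting in which to ask whether complex many-body dynamics can be put to use [1, 2]. Their best known example of a quantum advantage relies on the Sachdev-Ye-Kitaev (SYK) model. Exact diagonalization with up to $N=16$ cells indicates that an SYK quench delivers a power proportional to $N^{3/2}$, against $N$ for cells charged independently [3]. This is the central application in the review by Morsch, Palma and Rossini [1].

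An analytic charging curve has since been derived for the noninteracting version of the model, on average over the disorder [4]. For the interacting version, recent work still describes the $N^{3/2}$ law as an expectation [5]. The same work bounds the power of general free-fermion chargers by $O(N^2)$, although its numerical data scale as $N^{3/2}$.

Here we prove the SYK law, and then solve the optimization problem behind it. Chargers are compared at equal *strength* $g$, a bound on the energy exchanged with any one fermionic mode, and may depend on time in an arbitrary way. We find the following.

- The average power never exceeds $\omega gN^{3/2}$, where $\omega$ is the energy of one cell.
- For a typical SYK sample with coupling $J$, the optimal power is asymptotic to $0.0483\,\omega JN^{3/2}$. The stored charge follows an explicit mixture of Beta distributions.
- The largest power allowed by two-body interactions is asymptotic to $0.2009\,\omega gN^{3/2}$. It is attained by a hopping model without disorder, which beats SYK by a factor of at least $1.47$.
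- In a time of order $N^{-1/2}$, two-body chargers cannot pass half charge. With interactions of any order, the shortest time needed to store a fraction $1-\epsilon$ is $1/(g\sqrt{\epsilon N})$, up to a factor between 1 and 8.

The decimals are rounded maxima of explicit functions of one variable. No simulation is used.

The paper has three parts. In Secs. 2 and 3 we recall the background and develop a general description of charging in terms of domain walls. In Sec. 4 we apply it to the SYK model. In Sec. 5 we construct better chargers and discuss work extraction. Section 6 collects our conclusions.

## 2 Collective vs parallel charging

Global operations can raise the charging power from $N$ to $N^2$ [6], and terms acting on a macroscopic number of cells are needed to do so [7]. Julià-Farré *et al.* stressed that such comparisons require a properly normalized charger [8]. Fermionic models are natural candidates, because their few-body terms become long Jordan-Wigner (JW) strings in the spin language. The role of these strings, and the fact that chaos is not necessary, were identified in Refs. [4, 9].

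Fixing the bandwidth alone is a weak constraint, since one fermion bilinear multiplied by $N$ already gives an $N^2$ power. The $N^2$ scalings of Ref. [10] likewise involve multiplying the couplings by growing powers of $N$. We therefore limit the energy per mode. A related per-site condition for spin chargers is studied in Ref. [11].

### 2.1 The charging protocol

We use the battery of Refs. [1, 3], with $\hbar=1$:

$$H_0=\frac{\omega}{2}\sum_{j=1}^N(\sigma^y_j+1).$$

It starts in its ground state $|0\rangle$. For $0<t<\tau$, $H_0$ is replaced by a charger $H(t)$, which produces the state $\psi(t)$. If $p_j$ is the final probability that cell $j$ is excited, the energy, the power and the optimal power are

$$E(\tau)=\omega\sum_jp_j,\qquad P(\tau)=E(\tau)/\tau,\qquad P^*=\sup_{\tau>0}P(\tau).$$

The JW transformation defines the Majorana operators

$$a_j=\sigma^y_j\prod_{k<j}\sigma^z_k,\qquad b_j=\sigma^x_j\prod_{k<j}\sigma^z_k,\qquad c_j^\dagger=\tfrac12(b_j+ia_j).$$

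We list them as $\gamma_1,\dots,\gamma_{2N}$ and write $\gamma(u)=\sum_\alpha u_\alpha\gamma_\alpha$. A *charger* is a Hermitian even polynomial in the $\gamma_\alpha$, piecewise continuous in time. It is *two-body* if its degree is at most four. Its *strength* is at most $g$ if

$$\|[H(t),\gamma(u)]\|\le g\quad\text{for all $t$ and all real unit vectors $u$.}\tag{1}$$

For free fermions, the strength is the largest single-particle energy in absolute value.

Condition (1) implies extensivity. Indeed, the map $H\mapsto(H+\gamma_\alpha H\gamma_\alpha)/2$ changes $H$ by at most $g/2$ and does not increase any $\|[H,\gamma_\beta]\|$. Applying all $2N$ maps leaves a constant, so the bandwidth is at most $2gN$.

Throughout, $C$ and $c$ denote positive absolute constants, and

$$s=g\tau\sqrt N .$$

### 2.2 Domain walls

Add two idle cells, $0$ and $N+1$, with $\sigma^y=-1$, and start the JW strings at cell $0$. Even polynomials in the original Majorana operators are unchanged. They commute with the new Majorana operators, so Eq. (1) still holds. On the bonds $r=0,\dots,N$ we introduce the modes of the Kitaev chain [12]:

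$$d_r=\tfrac12(b_r-ia_{r+1}),\qquad n_r=d_r^\dagger d_r=\tfrac12(1-\sigma_r^y\sigma_{r+1}^y).$$

Thus $d_r^\dagger$ creates a domain wall, $|0\rangle$ is the vacuum, and $H$ is an even polynomial in these modes. Let $K=\sum_rn_r$, and let $S_D=\prod_{r\in D}(1-2n_r)$ for a set $D$ of bonds. Since cell $0$ is idle, on the evolved state we have

$$-\sigma^y_j=S_{\{0,\dots,j-1\}} .\tag{2}$$

Any normalized combination $d$ of the $d_r$ has the form $[\gamma(u)+i\gamma(v)]/2$ with unit $u,v$. Hence $\|[H,d]\|\le g$.

We subtract a constant so that $\langle0|H(t)|0\rangle=0$, and set $h(t)=H(t)|0\rangle$. Since $d_rh=[d_r,H]|0\rangle$ and $h$ contains at least two walls,

$$\|d_rh\|\le g,\qquad 2\|h\|^2\le\langle h|K|h\rangle\le(N+1)g^2 .\tag{3}$$

In particular, $\|h\|\le g\sqrt N$.

### 2.3 An upper limit on the power

Write $m_j=\min(j,N+1-j)$.

**Result 1.** *Every charger of strength at most $g$, of any degree, satisfies*

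$$p_j\le\min(1,m_jg^2\tau^2),\qquad P(\tau)\le\omega gN^{3/2}\min(s,1/s).\tag{4}$$

The argument is of the kind used to bound quantum search [13]. The vector $d_r\psi$ vanishes at $t=0$ and obeys $i\partial_t(d_r\psi)=Hd_r\psi+[d_r,H]\psi$. Therefore $\langle n_r\rangle=\|d_r\psi\|^2\le g^2\tau^2$. An excited cell $j$ requires a wall on one of the $j$ bonds to its left, and also on one of the $N+1-j$ bonds to its right. The union bound gives the first inequality, and $m_j\le N$ gives the second.

For a quench, the instantaneous power obeys the same ceiling. There $\Delta H=\|h\|$ is conserved, so the uncertainty relation [8] gives $|\dot E|\le2\,\Delta H_0\,\Delta H\le\omega gN^{3/2}$.

## 3 Large-$N$ dynamics of a two-body charger

For a two-body charger, define

$$\xi(t)=-i\int_0^th(t')\,dt',\qquad \Lambda_D=\tfrac12\langle\xi|(1-S_D)|\xi\rangle=\sum_{|I\cap D|\ \mathrm{odd}}|\xi_I|^2 .$$

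Here $I$ runs over sets of two or four bonds, and $\xi_I$ is the amplitude for walls on exactly those bonds.

**Result 2.** *For every two-body charger of strength at most $g$, and all $N$, $\tau$ and $D$,*

$$\Big|\langle S_D\rangle_\tau-e^{-2\Lambda_D(\tau)}\Big|\le Ce^{3s^2}N^{-1/2}.\tag{5}$$

The exponential is the parity one would obtain by flipping each set $I$ an independent Poisson number of times, with mean $|\xi_I|^2$. By Eq. (2), this determines all energy correlations between the cells on the scale $\tau\sim N^{-1/2}$.

The proof shows that the walls are created through nearly bosonic collective modes. It rests on the smallness of partial contractions of the couplings, as do central limit theorems on Wiener chaos [14]. The key point is that Eq. (1) alone forces this smallness.

### 3.1 The coupling tensors

Call a tensor *flat* if every matrix obtained by splitting its indices into two nonempty groups has operator norm at most $Cg$. We show that all coefficient tensors of $H$, normal ordered in the $d_r$, are flat.

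Write the quartic Majorana part of $H$ as $\sum T_{\alpha\beta\mu\nu}\gamma_\alpha\gamma_\beta\gamma_\mu\gamma_\nu$, with $T$ real and antisymmetric. The cubic part of $[H,\gamma(u)]$ is $8\sum T_{\alpha\beta\mu\nu}u_\nu\gamma_\alpha\gamma_\beta\gamma_\mu$. Distinct monomials are orthonormal for the normalized trace, so Eq. (1) bounds the Euclidean norm of these coefficients by $Cg$. This settles the splitting into one and three indices.

For the splitting into two pairs, consider the map $(\mathcal TY)_{\alpha\beta}=\sum T_{\alpha\beta\mu\nu}Y_{\mu\nu}$ on real antisymmetric matrices. Such a matrix has a normal form

$$Y=\sum_ky_k(v_ku_k^T-u_kv_k^T)$$

with orthonormal vectors. Its trace norm is $\|Y\|_1=2\sum_k|y_k|$, which equals $\|\sum Y_{\alpha\beta}\gamma_\alpha\gamma_\beta\|$. Now

$$\{[H,\gamma(u)],\gamma(v)\}=\text{const}+48\sum T_{\alpha\beta\mu\nu}v_\mu u_\nu\gamma_\alpha\gamma_\beta$$

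has norm at most $2g$. The constant is its normalized trace, so it is also at most $2g$ in modulus. Thus $\|\mathcal T(vu^T-uv^T)\|_1\le Cg$, and the normal form gives $\|\mathcal TY\|_1\le Cg\|Y\|_1$ for every $Y$.

Taking $Y$ to be an eigenvector bounds all eigenvalues of $\mathcal T$ by $Cg$ in modulus. Since $\mathcal T$ is symmetric, this bounds its Euclidean operator norm. Hence $T$ is flat.

The normal-ordered quartic tensors arise from $T$ by a bounded linear substitution on each index, so they are flat. The bilinear forms of the quadratic tensors are, up to constants, $\langle0|\{[H,x],y\}|0\rangle$, where $x,y$ are normalized creation or annihilation operators. These are bounded by $2g$, which completes the claim.

### 3.2 The number of walls

We next show that

$$\|(K+1)^4\psi(t)\|\le C(1+s)^8,\qquad t\le\tau.\tag{6}$$

Let $\psi_n$ be the component with $n$ walls. We have $[K,H]=\sum_r(d_r^\dagger[d_r,H]+[d_r^\dagger,H]d_r)$, so the Cauchy-Schwarz inequality gives

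$$|m-n|\,|\langle\psi_m|H|\psi_n\rangle|\le g\sqrt{N+1}\,(\sqrt m+\sqrt n)\,\|\psi_m\|\,\|\psi_n\|.$$

The matrix element vanishes for $|m-n|>4$. Therefore $F=\langle(K+1)^8\rangle$ obeys

$$|\dot F|\le Cg\sqrt N\,\langle(K+1)^{15/2}\rangle\le Cg\sqrt N\,F^{15/16}.$$

Integrating from $F(0)=1$ gives $F^{1/16}\le1+Cs$, which proves Eq. (6).

We also need a standard Fock-space estimate. Let $O$ be normal ordered, with $k$ creation and $l$ annihilation operators, $k,l\le4$. View its coefficient tensor $w$ as a matrix between the two groups of indices, or as a vector if one group is empty. Cauchy-Schwarz gives $|\langle\chi'|O|\chi\rangle|\le\|w\|\,\|K^{k/2}\chi'\|\,\|K^{l/2}\chi\|$. Since $O$ shifts $K$ by a fixed amount,

$$\|O\chi\|\le C\|w\|\,\|(K+1)^{(k+l)/2}\chi\|.\tag{7}$$

### 3.3 The equation for the parity

For a vector $\phi$ with two or four walls, let $B^\dagger(\phi)$ be the polynomial in creation operators such that $B^\dagger(\phi)|0\rangle=\phi$. Then

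$$H=B^\dagger(h)+B(h)+R,$$

where every normal-ordered term of $R$ contains both creation and annihilation operators. Flatness and Eq. (7) give $\|R\chi\|\le Cg\|(K+1)^2\chi\|$.

Fix a time-independent $\phi$ with flat tensors and $\|\phi\|\le2g\sqrt N$. We claim that

$$[B(\phi),H]=\langle\phi|h\rangle+Z,\qquad\|Z\chi\|\le Cg^2\sqrt N\,\|(K+1)^4\chi\|.\tag{8}$$

First, $[B(\phi),B(h)]=0$. Second, both products in $[B(\phi),R]$ obey the stated bound by Eq. (7). Finally, expand $[B(\phi),B^\dagger(h)]$ with Wick's theorem. The uncontracted terms cancel, and the full contractions sum to $\langle\phi|h\rangle$.

In each remaining term, at least one of the two tensors has both contracted and free indices. As a matrix between these, it has norm at most $Cg$. The other tensor has Euclidean norm at most $Cg\sqrt N$. Their product has Euclidean norm at most $Cg^2\sqrt N$, and Eq. (7) proves the claim.

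Now set $y=[B(\phi)-\langle\phi|\xi\rangle]\psi$. Using $i\dot\xi=h$ and Eq. (8), we find $i\dot y=Hy+Z\psi$, with $y(0)=0$. By Eq. (6),

$$\big\|[B(\phi)-\langle\phi|\xi(t)\rangle]\psi(t)\big\|\le Cg(1+s)^9,\qquad t\le\tau .\tag{9}$$

At any given $t$ we may apply this bound to $\phi=(1-S_D)h(t)$. Its tensors are flat, because $S_D$ only multiplies each index by a sign. For this choice,

$$[H,S_D]=B^\dagger(\phi)S_D-S_DB(\phi)+[R,S_D],\qquad\dot\Lambda_D=-\mathrm{Im}\langle\phi|\xi\rangle .$$

Hence $G=\langle S_D\rangle$ satisfies

$$\dot G=i\langle[H,S_D]\rangle=-2\dot\Lambda_D\,G+\eta,\qquad|\eta|\le Cg(1+s)^9 .$$

Since $G(0)=1$, the solution is

$$G(\tau)-e^{-2\Lambda_D(\tau)}=\int_0^\tau e^{2\Lambda_D(t)-2\Lambda_D(\tau)}\eta(t)\,dt .$$

We have $0\le\Lambda_D\le\|\xi\|^2\le s^2$ and $g\tau=s/\sqrt N$. The integral is thus at most $Cs(1+s)^9e^{2s^2}N^{-1/2}$ in modulus, which proves Eq. (5).

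## 4 Solution of the SYK quantum battery

After using the antisymmetry of the couplings, the charger of Ref. [1] reads

$$H_{\rm SYK}=\sqrt2\,N^{-3/2}\sum_{i<j,\;k<l}\tilde J_{ijkl}\,c_i^\dagger c_j^\dagger c_kc_l .$$

As a matrix between the pairs $(ij)$ and $(kl)$, $\tilde J$ belongs to the Gaussian unitary ensemble, with $\langle\!\langle|\tilde J_{ijkl}|^2\rangle\!\rangle=J^2$. Double brackets denote the disorder average. We set

$$\lambda=NJ^2\tau^2/32 .$$

**Result 3.** *As $N\to\infty$, the following limits hold in probability over the couplings.*

*(a) At fixed $\lambda$, the distribution of the charge fraction $H_0/(N\omega)$ converges weakly to*

$$e^{-\lambda}\,\delta_0+\sum_{m\ge1}\frac{e^{-\lambda}\lambda^m}{m!}\,\mathrm{Beta}(2m,2m+1).\tag{10}$$

*(b) Uniformly for bounded $\lambda$,*

$$\frac{E}{N\omega}\to\varepsilon(\lambda)=\frac12\bigg[1-e^{-\lambda}\sum_{m\ge0}\frac{\lambda^m}{m!\,(4m+1)}\bigg].\tag{11}$$

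*(c) The optimal power satisfies*

$$\frac{P^*}{\omega JN^{3/2}}\to\max_{\lambda>0}\frac{\varepsilon(\lambda)}{\sqrt{32\lambda}}\approx0.0483 .\tag{12}$$

We first check that Result 2 applies, and then evaluate $\Lambda_D$.

### 4.1 Strength of the charger

We show that Eq. (1) holds with $g=CJ$, with probability at least $1-e^{-N}$.

Consider first $Q=\sum_{|X|=3}x_X\Gamma_X$, where the $\Gamma_X$ are Hermitian cubic Majorana monomials and the $x_X$ are independent centered Gaussians of variance $\kappa^2$. Then

$$\langle\!\langle\|Q\|^2\rangle\!\rangle\le C\kappa^2N^3.\tag{13}$$

This boundedness of odd SYK operators was shown by Hastings [15], and we include a short derivation.

Put $A_\alpha=\sum_{X\ni\alpha}x_X\gamma_\alpha\Gamma_X$, which is Hermitian. Two cubic monomials anticommute when they share zero or two indices. It follows that $\sum_\alpha A_\alpha^2=Q^2+2\sum_Xx_X^2\ge Q^2$. Split $A_\alpha=\sum_{p=1}^3A_{\alpha p}$ according to the position of $\alpha$ in the ordered set $X$, so that $A_\alpha^2\le3\sum_pA_{\alpha p}^2$.

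For fixed $p$, the $A_{\alpha p}$ are independent. With $v=4\kappa^2N^2$, Wick's theorem gives $\|\langle\!\langle A_{\alpha p}^{2m}\rangle\!\rangle\|\le(2m-1)!!\,v^m$, and hence $\|\langle\!\langle e^{A_{\alpha p}^2/4v}\rangle\!\rangle\|\le\sqrt2$. Iterating the Golden-Thompson inequality, as in Ref. [16], yields

$$\Big\langle\!\!\Big\langle\mathrm{Tr}\exp\Big(\sum_\alpha A_{\alpha p}^2/4v\Big)\Big\rangle\!\!\Big\rangle\le2^N(\sqrt2)^{2N}=4^N .$$

Jensen's inequality gives $\langle\!\langle\|\sum_\alpha A_{\alpha p}^2\|\rangle\!\rangle\le4vN\ln4$, and Eq. (13) follows.

Now expand $H_{\rm SYK}$ in Majorana monomials. Each coupling enters boundedly many coefficients, with weights $O(N^{-3/2})$. A quartic coefficient involves boundedly many couplings, and a quadratic one involves $O(N)$. Their covariance matrices are therefore bounded by $CJ^2N^{-3}$ and $CJ^2N^{-2}$, respectively. Contraction with a unit vector is a bounded map, so the same bounds hold for the cubic and linear coefficients of $i[H_{\rm SYK},\gamma(u)]$.

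The norm of the linear part is the Euclidean norm of its coefficients, whose mean is at most $CJ$. The cubic part also has mean norm at most $CJ$. To see this, add an independent centered Gaussian that makes the covariance isotropic. This cannot lower the mean norm, and Eq. (13) then applies.

Grouping cubic monomials by their first two indices shows that $\|\sum x_X\Gamma_X\|\le2N\|x\|_2$. Thus $\|[H_{\rm SYK},\gamma(u)]\|$ is a $CJN^{-1/2}$-Lipschitz function of independent standard Gaussians. By Gaussian concentration, it exceeds $(C+z)J$ with probability at most $e^{-cNz^2}$. A union bound over a $1/2$-net of the unit sphere, with at most $5^{2N}$ points, proves the claim for a large enough constant $z$.

### 4.2 Statistics of the stored charge

For a quench, $\xi=-i\tau h$. Call a set $I$ of four bonds *generic* if it avoids the two end bonds and contains no adjacent bonds.

Both $c_j$ and $c_j^\dagger$ contain $d_{j-1}^\dagger$ and $d_j^\dagger$ with coefficients of modulus $1/2$. A generic $I$ can thus be produced from $2^4$ choices of sites, with $\binom42$ choices of the two creation operators. These 96 entries of $\tilde J$ are mutually orthogonal random variables, so

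$$\langle\!\langle|h_I|^2\rangle\!\rangle=96\cdot\frac{2J^2}{N^3}\cdot\frac1{256}=\frac{3J^2}{4N^3}.$$

Each generic $h_I$ is independent of all but boundedly many others. Any partial sum of the generic $|h_I|^2$ therefore has variance $O(J^4N^{-2})$.

The other components have total mean weight $O(J^2)$. There are $O(N^3)$ nongeneric quadruples, each of mean weight $O(J^2N^{-3})$. There are $O(N^2)$ pairs, each involving $O(N)$ couplings and having mean weight $O(J^2N^{-2})$.

Put $x=|D|/(N+1)$. The number of quadruples with an odd intersection with $D$ is $N^4[1-(1-2x)^4]/48+O(N^3)$. Hence $2\Lambda_D/\lambda$, which does not depend on $\tau$, differs from $1-(1-2x)^4$ by $O(1/N)$ in mean absolute value. Combining this with Eq. (5) and Sec. 4.1, we obtain, for any fixed $\lambda_0$ and uniformly in $D$,

$$\Big\langle\!\!\Big\langle\sup_{\lambda\le\lambda_0}\Big|\langle S_D\rangle-e^{-\lambda[1-(1-2x)^4]}\Big|\Big\rangle\!\!\Big\rangle=O(N^{-1/2}).\tag{14}$$

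Compare this with the following classical model. Draw a Poisson integer $m$ of mean $\lambda$, and place $4m$ independent uniform walls in $[0,1]$. A point is excited if an odd number of walls lie to its left. The parity of the number of walls in a set of length $x$ has mean

$$\sum_m\frac{e^{-\lambda}\lambda^m}{m!}(1-2x)^{4m}=e^{-\lambda[1-(1-2x)^4]}.$$

By Eq. (2), the $k$-th moment of $1-2H_0/(N\omega)$ is an average of $\langle S_D\rangle$ over symmetric differences of $k$ initial segments. Equation (14) shows that every moment converges to that of the classical model. Since the variable is bounded, the distribution converges as well.

Given $m\ge1$, the excited length is the sum of $2m$ out of $4m+1$ uniform spacings. Its law is $\mathrm{Beta}(2m,2m+1)$, with mean $\frac12[1-1/(4m+1)]$. This proves (a) and (b).

### 4.3 Optimal power

By Eq. (4) and Sec. 4.1, $P/(\omega JN^{3/2})\le C\min(\lambda^{1/2},\lambda^{-1/2})$ with probability tending to one. Very short and very long times therefore do not affect the supremum, and (c) follows from (b).

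The maximum lies at $\lambda\approx1.47$, that is, at $\tau\approx6.9/(J\sqrt N)$. At this time the charge is far from the binomial law that sets in later [1]. Its variance is of order $N^2$, and the empty battery has weight $e^{-\lambda}\approx0.23$ in Eq. (10).

To compare with other chargers, we need a lower bound on the strength. Section 4.2 gives $\langle h|K|h\rangle=[1+o(1)]NJ^2/8$, so Eq. (3) forces $g\ge[1-o(1)]J/\sqrt8$. Therefore

$$P^*_{\rm SYK}\le[0.1366+o(1)]\,\omega gN^{3/2}.\tag{15}$$

## 5 Beyond the SYK quantum battery

### 5.1 An optimal two-body charger

Consider hopping between mirror sites, with alternating signs:

$$H_{\rm mir}=g\sum_{j=1}^{\lfloor N/2\rfloor}(-1)^j\big(c_j^\dagger c_{N+1-j}+\text{h.c.}\big).$$

Its nonzero single-particle energies are $\pm g$, so its strength is $g$.

**Result 4.** *As $N\to\infty$, uniformly for bounded $s$ and over all time-dependent two-body chargers of strength at most $g$,*

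$$\frac E{N\omega}\le f(s)+o(1),\qquad f(s)=\frac12\bigg[1-\frac{1-e^{-s^2}}{s^2}\bigg].\tag{16}$$

*The quench with $H_{\rm mir}$ attains this bound at every $s$. The largest value of $P^*/(\omega gN^{3/2})$ in this class converges to $\max_sf(s)/s\approx0.2009$.*

For $D=\{0,\dots,j-1\}$, a set $I$ contributing to $\Lambda_D$ meets both $D$ and its complement. Since $\|d_r\xi\|\le g\tau$, we get $\Lambda_D\le m_jg^2\tau^2$. Equations (2) and (5) then give

$$p_j\le\tfrac12\big(1-e^{-2m_js^2/N}\big)+Ce^{3s^2}N^{-1/2}.\tag{17}$$

Averaging over $j$ proves Eq. (16).

To solve the mirror model, use $c_j^\dagger c_k+\text{h.c.}=\frac i2(a_jb_k-b_ja_k)$, together with $b_r=d_r+d_r^\dagger$ and $a_{r+1}=i(d_r-d_r^\dagger)$. The Hamiltonian splits into commuting terms, one for each pair of bonds $(r,N-r)$. For $1\le r<\lfloor N/2\rfloor$ the term is

$$(-1)^{r+1}\frac{ig}2\big(a_{r+1}b_{N-r}+b_ra_{N-r+1}\big)=(-1)^{r+1}g\big(d_r^\dagger d_{N-r}^\dagger+\text{h.c.}\big).$$

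It creates a pair of walls with probability $\sin^2(g\tau)$. For $r=0$ only the first bilinear is present, and the probability is $\sin^2(g\tau/2)$. The pairs are independent, so for $j\le N/2$ we have exactly

$$p_j=p_{N+1-j}=\tfrac12\big[1-\cos(g\tau)\cos^{j-1}(2g\tau)\big].$$

This saturates Eq. (17) as $N\to\infty$. The statement about $P^*$ follows because Eq. (4) controls small and large $s$. The maximum occurs at the positive root of $3-s^2=(3+2s^2)e^{-s^2}$, namely $s^2\approx2.149$.

By Eq. (15), the mirror charger is at least $1.47$ times as powerful as SYK at equal strength. The alternating signs are essential. With uniform signs, the pair-creation terms cancel in the bulk, although the hopping graph is the same.

### 5.2 Ergotropy

The energy stored in part of a battery need not be extractable, a question studied numerically for SYK in Ref. [17]. On the time scale of optimal power, the answer is the same for all two-body chargers.

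**Result 5.** *Fix $M$ and $s$, and divide the chain into blocks of $M$ adjacent cells. For every two-body charger of strength at most $g$, the ergotropies of the blocks sum to $(1-1/M)E+o(N\omega)$.*

The probability of a wall on the $M+1$ bonds touching a block is at most $(M+1)s^2/N$. Without such walls, all cells of the block agree with a neighboring cell outside it. Tracing out that neighbor removes the coherence between the two alternatives. Up to $o(1)$ in trace norm, the block is therefore empty with probability $1-p$ and full with probability $p$.

By Eq. (17), $p\le1/2+o(1)$. The passive state then places the weight $p$ on a level of energy $\omega$, up to $o(1)$. Ergotropy is continuous in trace norm, so it equals $p(M-1)\omega+o(\omega)$, out of a stored energy $pM\omega+o(\omega)$. Summing over the blocks proves the result.

Single cells thus yield no work at leading order. Pairs of cells already release half of the energy, so the work extractable from pairs is also deposited at a power of order $N^{3/2}$.

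### 5.3 Passing half charge

Since $f(s)<1/2$, no two-body charger passes half charge at fixed $s$. Interactions of higher order remove this obstacle without changing the strength. For fixed $0<\epsilon<1/2$, let $\tau_\epsilon$ be the infimum of the times at which some charger of strength at most $g$ reaches $E\ge(1-\epsilon)N\omega$.

**Result 6.** *As $N\to\infty$,*

$$1-o(1)\le g\sqrt{\epsilon N}\,\tau_\epsilon\le8+o(1).\tag{18}$$

*A time-independent charger suffices for the upper bound.*

For $s^2\ge2$, Eq. (4) shows that the uncharged fraction at any time up to $\tau$ is at least

$$2\int_0^{1/s^2}(1-xs^2)\,dx-o(1)=s^{-2}-o(1).$$

This gives the lower bound.

For the upper bound we create exactly one pair of walls, close to the two ends. Take $0<\epsilon'<\epsilon$ and $m=\lfloor\epsilon'N\rfloor$, and define

$$A^\dagger=\frac1{\sqrt m}\sum_{r=1}^md_r^\dagger d_{N-r}^\dagger,\qquad V(z)=e^{zA^\dagger-\bar zA},\qquad W=\int\frac{d^2z}\pi\,(\bar z-z)\,e^{-|z|^2/2}\,V(z).$$

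The operator $W$ is Hermitian and even, and it acts only on the $N$ physical cells. The generator of $V(z)$ is quadratic, with single-particle energies at most $|z|/\sqrt m$. Hence $\|[V(z),\gamma(u)]\|\le|z|/\sqrt m$, and

$$\|[W,\gamma(u)]\|\le\frac1{\sqrt m}\int\frac{d^2z}\pi\,2|\mathrm{Im}\,z|\,|z|\,e^{-|z|^2/2}=\frac{16}{\pi\sqrt m}.$$

So $H=\pi g\sqrt m\,W/16$ has strength at most $g$.

On the normalized states $|n\rangle\propto(A^\dagger)^n|0\rangle$, $0\le n\le m$, one has

$$A^\dagger|n\rangle=\sqrt{(n+1)(1-n/m)}\;|n+1\rangle .$$

Identify these states with the levels of a harmonic oscillator, and extend $A$ by zero. Its matrix elements are dominated by those of the oscillator and converge to them as $m\to\infty$. The exponential series then shows that $V(z)$ converges strongly to the displacement operator.

By dominated convergence, $W$ converges strongly to $|1\rangle\langle0|+|0\rangle\langle1|$. Indeed, the limiting integral is the Weyl expansion $O=\int\frac{d^2z}{\pi}\mathrm{Tr}[OV(-z)]V(z)$ of this operator [18]. Since $\|W\|$ is uniformly bounded, $e^{-i\pi W/2}|0\rangle\to-i|1\rangle$ in norm.

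This evolution takes a time $\tau=8/(g\sqrt m)$. In the state $|1\rangle$, the cells $r+1,\dots,N-r$ are excited, with $r$ uniform in $1,\dots,m$. Its energy is $(N-m-1)\omega$, so $E/(N\omega)\to1-\epsilon'>1-\epsilon$. Letting $\epsilon'\to\epsilon$ proves Eq. (18).

The central $N-2m$ cells end up asymptotically in their pure excited state. In contrast with the SYK battery, their whole energy can be extracted one cell at a time.

### 5.4 Open problems

Our results concern the JW encoding and the protocol of Ref. [1], in which $H_0$ is switched off during charging. The half-charge limit is proved for times of order $N^{-1/2}$, and we do not know whether it holds for all times $o(1/g)$. We have not determined whether Result 2 extends to every fixed degree above four, nor the sharp constant in Eq. (18). The degree of the charger in Sec. 5.3 is not bounded with $N$, and we propose no implementation of it.

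## 6 Summary

On the time scale of optimal power, a two-body fermionic charger creates a few domain walls with Poisson statistics, and each group of walls can excite a macroscopic number of cells. This description turns the numerical $N^{3/2}$ law of the SYK battery into a limit theorem for individual samples, and it fixes the prefactor, the charge distribution and the block ergotropy.

At bounded energy per mode, the exponent $3/2$ cannot be improved, but the SYK charger can. Alternating mirror hopping is asymptotically optimal among all two-body protocols. Interactions of higher order reach any fixed fraction of the full charge with the same exponent, in a time within a factor of eight of the minimum.
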